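# A short proof of Straub's supercongruence for the $q$-Apéry numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straub proved a congruence modulo $\Phi_m(q)^3$ for the multivariate $q$-Apéry numbers. We give a self-contained proof of about one page, which uses no $q$-Lucas theorem, no $q$-harmonic sums and no $q$-summation formula. A cross-ratio identity writes the second-order correction to a $q$-factorial in terms of products of two first-order quantities, so leading terms suffice throughout. The argument also extends the theorem to negative arguments.

## 1. The theorem and earlier work

Write $(q)_a=(1-q)(1-q^2)\cdots(1-q^a)$, with $(q)_0=1$. Let $\binom ab_q=(q)_a/((q)_b(q)_{a-b})$ for $0\le b\le a$, and $\binom ab_q=0$ otherwise. Let $\Phi_m$ be the $m$th cyclotomic polynomial. Congruences are taken in $\mathbb Q[q^{\pm1}]$.

**Theorem** (Straub [13, Theorem 4.1]). *Let $m\ge1$. Let $\alpha\in\mathbb Z[n_1,n_2,n_3,n_4,k]$ satisfy $\alpha(m\mathbf n,mk)=m^2\alpha(\mathbf n,k)$ and $\alpha(\mathbf 0,k)=k^2$. For $\mathbf n\in\mathbb Z_{\ge0}^4$ put $A_q(\mathbf n)=\sum_{k\in\mathbb Z}B_q(\mathbf n,k)$, where*

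$$
B_q(\mathbf n,k)=q^{\alpha(\mathbf n,k)}\binom{n_1}{k}_q\binom{n_3}{k}_q\binom{n_1+n_2-k}{n_1}_q\binom{n_3+n_4-k}{n_3}_q .
$$

*Then*

$$
A_q(m\mathbf n)\equiv A_{q^{m^2}}(\mathbf n)-\frac{m^2-1}{12}\,(q^m-1)^2\,\frac{n_1n_2+n_3n_4}{2}\,A_1(\mathbf n)\pmod{\Phi_m(q)^3}. \tag{1}
$$

Taking $\mathbf n=(n,n,n,n)$, a prime $m=p\ge5$ and $q=1$ gives the congruence $A(pn)\equiv A(n)\pmod{p^3}$ for the Apéry numbers, due to Gessel [3] and Mimura [6].

### Earlier proofs

Following Gessel, Straub treats the terms with $m\mid k$ and those with $m\nmid k$ as two separate sums.

* The first sum needs his $q$-analog of Ljunggren's congruence [11], [13, Theorem 2.2]. This is reduced to a $q$-Wolstenholme congruence by classifying the terms of a multiple $q$-Chu–Vandermonde sum. The $q$-Wolstenholme congruence rests in turn on two $q$-harmonic congruences of Shi and Pan [8, 10].
* The second sum needs the $q$-Lucas theorem, a further binomial congruence modulo $\Phi_m(q)^2$, and the two $q$-harmonic congruences again.

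Gorodetsky [4] gave another approach in the one-variable case, by computing the first two derivatives of $q$-binomial coefficients and $q$-Apéry polynomials at roots of unity. His method also yields congruences modulo $p^{3r}$.

The $q$-Ljunggren step has other proofs. Ning [7] uses induction when $m$ is prime. Pan [9, Lemma 3.1] derives a variant from a product congruence of Andrews [1]. Zudilin [14] expands the $q$-binomial theorem at roots of unity and obtains a refinement modulo $\Phi_m(q)^4$. Each of these concerns only that one ingredient of (1).

### What is new

The new contribution is the proof in Section 2, which quotes none of the results above. It makes two simplifications.

1. We compare $(q)_{ma}$ with $(q^{m^2})_a$ one factor at a time, using the elementary identity (5). This replaces the whole chain from the $q$-harmonic congruences to the $q$-Ljunggren congruence.
2. We never evaluate the terms with $m\nmid k$. We divide each by the next term whose index is a multiple of $m$, and read off the leading term of the quotient. This removes the $q$-Lucas theorem and the auxiliary binomial congruence.

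Section 3 is not needed for the Theorem. It gives two by-products, including the extension of (1) to all $\mathbf n\in\mathbb Z^4$, a case not covered by the proof in [13].

Several ideas are borrowed. Sorting the terms by $k\bmod m$ is Gessel's idea. Working locally at a root of unity follows [4, 5, 14]. Cutting a factorial into runs of $m$ factors and pairing $j$ with $m-j$ are classical devices; for their use with $q$-analogs see [1, 9, 10].

## 2. The proof

Fix a primitive $m$th root of unity $\zeta$, and put

$$
t=q^m-1,\qquad Q=q^{m^2}.
$$

The function $t$ has a simple zero at $q=\zeta$. We write $O(t^d)$ for any rational function of $q$ that vanishes there to order at least $d$. Since $\zeta$ is an arbitrary root of $\Phi_m$, it suffices to show that the two sides of (1) differ by $O(t^3)$. For integers $r$ and $j$, comparing derivatives at $\zeta$ gives

$$
q^{mr}-1=rt+O(t^2),\qquad q^j-\zeta^j=\frac jm\,\zeta^j\,t+O(t^2). \tag{2}
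$$

For $0<j<m$ put $w_j=\zeta^j/(1-\zeta^j)^2$, and let $W=\sum_{j=1}^{m-1}w_j$. The value of $W$ is classical. To obtain it, apply $(x\frac{d}{dx})^2\log$ at $x=1$ to both sides of $\prod_{j=1}^{m-1}(1-\zeta^jx)=\sum_{i=0}^{m-1}x^i$:

$$
-W=\frac1m\sum_{i=0}^{m-1}i^2-\Bigl(\frac1m\sum_{i=0}^{m-1}i\Bigr)^2=\frac{m^2-1}{12}. \tag{3}
$$

**Lemma.** *Let $\gamma=\prod_{j=1}^{m-1}\frac{1-q^{-j}}{1-\zeta^{-j}}$. For every integer $a\ge0$,*

$$
\frac{(q)_{ma}}{(Q)_a}=\gamma^a\Bigl(1+\frac{a^2+a}{4}\,Wt^2+O(t^3)\Bigr). \tag{4}
$$

*Proof.* When $a$ increases from $r-1$ to $r$, the left side is multiplied by

$$
\frac{\prod_{j=0}^{m-1}(1-xq^{-j})}{1-x^m}=\prod_{j=1}^{m-1}\frac{1-xq^{-j}}{1-x\zeta^{-j}},\qquad\text{where }x=q^{mr}.
$$

The identity $(x-u)(1-v)-(x-v)(1-u)=(x-1)(u-v)$, with $u=q^j$ and $v=\zeta^j$, gives

$$
\frac{1-xq^{-j}}{1-x\zeta^{-j}}=\frac{1-q^{-j}}{1-\zeta^{-j}}\left(1+\frac{(x-1)(q^j-\zeta^j)}{(x-\zeta^j)(1-q^j)}\right). \tag{5}
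$$

By (2), the bracket is $1+\frac{rj}{m}w_jt^2+O(t^3)$. Since $w_j=w_{m-j}$, we have $\sum_j jw_j=\frac m2W$. Hence the multiplier is $\gamma\,(1+\frac r2Wt^2+O(t^3))$. Take the product over $r=1,\dots,a$. ∎

**Proof of the Theorem.** Put $N=\min_i n_i$ and $D=(n_1n_2+n_3n_4)/2$. The term $B_q(\mathbf n,k)$ vanishes unless $0\le k\le N$, and in that range

$$
B_q(\mathbf n,k)=q^{\alpha(\mathbf n,k)}\,\frac{(q)_{n_1+n_2-k}}{(q)_k\,(q)_{n_1-k}\,(q)_{n_2-k}}\cdot\frac{(q)_{n_3+n_4-k}}{(q)_k\,(q)_{n_3-k}\,(q)_{n_4-k}}. \tag{6}
$$

Fix such a $k$. We sum the block of $m$ terms $B_q(m\mathbf n,mk-j)$ with $0\le j<m$.

*Step 1: the term $j=0$.* Apply the Lemma to the eight factorials in $B_q(m\mathbf n,mk)$. In each fraction of (6), the upper index is the sum of the lower ones. So the powers of $\gamma$ cancel, and so do the contributions of the linear part of $a^2+a$. For the quadratic part, use

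$$
(n_1+n_2-k)^2-k^2-(n_1-k)^2-(n_2-k)^2=2(n_1n_2-k^2)
$$

and the same identity for $n_3,n_4$. Since $q^{\alpha(m\mathbf n,mk)}=Q^{\alpha(\mathbf n,k)}$, we get

$$
B_q(m\mathbf n,mk)=B_Q(\mathbf n,k)\,\bigl(1+(D-k^2)Wt^2+O(t^3)\bigr). \tag{7}
$$

*Step 2: the terms $0<j<m$.* Suppose $k\ge1$. Replacing $mk$ by $mk-j$ changes the expression (6) for $B_q(m\mathbf n,mk)$ in three ways.

* The power of $q$ is multiplied by $\zeta^{j^2}+O(t)$, because $\alpha(m\mathbf n,\ell)\equiv\alpha(\mathbf 0,\ell)=\ell^2\pmod m$ for every integer $\ell$.
* Each of the two factors $1/(q)_{mk}$ is multiplied by $\prod_{i=0}^{j-1}(1-q^{mk-i})=-kt\,(\zeta^{-1})_{j-1}+O(t^2)$.
* Each of the other six factorials has the form $(q)_{ma}$ and is multiplied by $\prod_{i=1}^{j}(1-q^{ma+i})=(\zeta)_j+O(t)$, where $(\zeta)_j\neq0$. Two of them are in the numerator and four are in the denominator.

From $1-\zeta^{-i}=-\zeta^{-i}(1-\zeta^i)$ we have $(\zeta^{-1})_{j-1}^2=\zeta^{j-j^2}(\zeta)_{j-1}^2$. Therefore

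$$
\frac{B_q(m\mathbf n,mk-j)}{B_q(m\mathbf n,mk)}=k^2t^2\,\zeta^{j^2}\,\frac{(\zeta^{-1})_{j-1}^2}{(\zeta)_j^2}+O(t^3)=k^2w_jt^2+O(t^3). \tag{8}
$$

This also holds for $k=0$, where the left side is zero.

*Step 3: summation.* By (8), the block sums to $B_q(m\mathbf n,mk)\,(1+k^2Wt^2+O(t^3))$. The $k^2$ here cancels the $k^2$ in (7), leaving

$$
\sum_{j=0}^{m-1}B_q(m\mathbf n,mk-j)=B_Q(\mathbf n,k)\,\bigl(1+DWt^2+O(t^3)\bigr). \tag{9}
$$

The blocks with $0\le k\le N$ contain each nonzero term of $A_q(m\mathbf n)$ exactly once. Also $B_Q(\mathbf n,k)=B_1(\mathbf n,k)+O(t)$, since it is a Laurent polynomial in $Q=1+O(t)$. Summing (9) over $k$ gives

$$
A_q(m\mathbf n)=A_Q(\mathbf n)+DWt^2A_1(\mathbf n)+O(t^3).
$$

By (3), this is (1). ∎

## 3. Two by-products

### 3.1. The $q$-Ljunggren congruence and the generalized Apéry sums

For $0\le b\le a$, three applications of the Lemma give

$$
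\binom{ma}{mb}_q=\binom ab_Q\Bigl(1+\frac{b(a-b)}2\,Wt^2+O(t^3)\Bigr). \tag{10}
$$

This is Straub's $q$-Ljunggren congruence, whose proof occupies the appendix of [13]. We also obtain [13, Theorem 1.2], whose proof is omitted there.

**Proposition 1.** *Let $\lambda\ge2$, $\mu\ge0$ and $n\ge0$ be integers. Let $\alpha\in\mathbb Z[n,k]$ satisfy $\alpha(mn,mk)=m^2\alpha(n,k)$ and $\alpha(0,k)=k^2$. With $\delta$ the Kronecker delta, put*

$$
b_q(n,k)=q^{\alpha(n,k)}\binom nk_q^{\lambda}\binom{n+k}{k}_q^{\mu},\qquad c_k=\frac{\lambda k(n-k)+\mu nk}{2}+\delta_{\lambda,2}\,(n-k)^2 .
$$

*Then*

$$
\sum_{k=0}^{mn}b_q(mn,k)\equiv\sum_{k=0}^n b_{q^{m^2}}(n,k)-\frac{m^2-1}{12}(q^m-1)^2\sum_{k=0}^n c_k\,b_1(n,k)\pmod{\Phi_m(q)^3}.
$$

*Proof.* Let $0\le k<n$ and $0<j<m$. On passing from the index $mk$ to $mk+j$, the power of $q$ is multiplied by $\zeta^{j^2}+O(t)$ and the second binomial coefficient by $1+O(t)$. The first binomial coefficient is multiplied by

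$$
-(n-k)\,t\,\frac{(\zeta^{-1})_{j-1}}{(\zeta)_j}+O(t^2).
$$

As in (8), it follows that

$$
\frac{b_q(mn,mk+j)}{b_q(mn,mk)}=\delta_{\lambda,2}\,(n-k)^2w_jt^2+O(t^3).
$$

This holds trivially for $k=n$ as well. Together with (10), it gives

$$
\sum_{j=0}^{m-1}b_q(mn,mk+j)=b_Q(n,k)\bigl(1+c_kWt^2+O(t^3)\bigr).
$$

Sum over $0\le k\le n$ and use (3). ∎

### 3.2. Negative arguments

At $q=1$, the multivariate Apéry numbers and their supercongruences extend to $\mathbf n\in\mathbb Z^4$ [12]. Formichella and Straub [2] define, for all integers $a$ and $b$,

$$
\binom ab_q=\lim_{z\to q}\frac{(z;q)_a}{(z;q)_b\,(z;q)_{a-b}},
$$

where $(z;q)_a=\prod_{i=0}^{a-1}(1-zq^i)$ for $a\ge0$ and $(z;q)_a=\prod_{i=1}^{-a}(1-zq^{-i})^{-1}$ for $a<0$. They show that these coefficients are Laurent polynomials in $q$ with integer coefficients.

**Proposition 2.** *With this definition of $\binom ab_q$, congruence (1) holds for all $\mathbf n\in\mathbb Z^4$.*

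*Proof.* For $a<0$, discard the singular factor $(1-z/q)^{-1}$ of $(z;q)_a$ and set $z=q$. That is, define $(q)_a=\prod_{a<i<0}(1-q^i)^{-1}$ for the purposes of this proof. Then $(q)_i/(q)_{i-1}=1-q^i$ for every $i\ne0$.

In the definition of $\binom ab_q$, the denominator has at least as many negative indices as the numerator. The same is therefore true in (6). Counting singular factors shows that (6) is valid when the two counts are equal, and that $B_q(\mathbf n,k)=0$ otherwise. In particular, $B_q(\mathbf n,k)=0$ for large $|k|$.

Let $0\le j<m$. An index of $B_q(m\mathbf n,mk-j)$ is negative exactly when the corresponding index of $B_q(\mathbf n,k)$ is, unless $k=0<j$. In that case the denominator gains two negative indices, so the term vanishes. Thus if $B_q(\mathbf n,k)=0$, the whole block vanishes and (9) is trivial.

Suppose $B_q(\mathbf n,k)\ne0$. Then Step 2 applies unchanged for $k\ne0$, and (8) is again trivial for $k=0$. The proof of the Lemma is also unchanged, except at $r=0$. There the multiplier is $\prod_{j=1}^{m-1}(1-q^{-j})=m\gamma$ in place of $\gamma$. So (4) holds for $a<0$ with an extra factor $1/m$ on the right. These extra factors cancel in Step 1, because the two counts of negative indices are equal.

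Hence (9) holds for every $k\in\mathbb Z$, and summing over $k$ gives (1). ∎
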